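\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Traceless representations and Floer simple knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a closed oriented 3-manifold whose fundamental group is finite, or whose first homology has odd prime power order. We prove that if the group of a knot $K\subset Y$ has no irreducible meridian-traceless $SU(2)$ representation, then $\dim KHI(Y,K)=|H_1(Y;\Z)|$. No nondegeneracy is assumed. In particular, every nontrivial null-homologous knot in a lens space, or in any spherical space form, has such a representation. This extends a theorem of Kronheimer and Mrowka, and answers a question of Li and Ye for these manifolds. The question for arbitrary rational homology spheres is not settled here.
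\end{abstract}
\maketitle

\section{Introduction}

A representation of a knot group in $SU(2)$ is \textbf{traceless} if it sends the meridian to a matrix of trace zero. Kronheimer and Mrowka \cite{KM10} used the instanton knot homology $KHI$ to prove that every nontrivial knot in $S^3$ has an irreducible traceless representation. Xie and Zhang \cite{XZ23} determined which links in $S^3$ have one. For knots in other manifolds, Li and Ye proved the following detection result.

\begin{thm}[{\cite[Theorem 1.5]{LY21}}]\label{thm:LY}
Suppose $K$ is a null-homologous knot in a rational homology sphere $Y$. If
\[\dim KHI(Y,K)=\dim I^\sharp(Y)=|H_1(Y)|,\]
then $K$ is the unknot.
\end{thm}

They asked in \cite[Remark 1.6]{LY21} whether this yields an irreducible traceless representation for every nontrivial null-homologous knot. There are exactly $|H_1(Y)|$ conjugacy classes of reducible traceless representations. If there are no other classes, and if these are nondegenerate, then they generate a complex computing $KHI(Y,K)$ and Theorem \ref{thm:LY} applies. Baldwin and Sivek \cite{BS18} argued in this way for closed manifolds, using a nondegeneracy condition studied by Boyer and Nicas \cite{BN90}. For knots there are two obstacles.

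\begin{enumerate}
\item The reducibles can be degenerate even in a lens space. This already happens for the unknot in $L(3,1)$, whose group is $\Z*\Z_3$.
\item An isolated degenerate critical point can contribute more than one generator to Floer homology.
\end{enumerate}

We overcome both obstacles for a large class of manifolds, and for knots in every homology class.

\begin{thm}[Main theorem]\label{thm:main}
Suppose $Y$ is a closed 3-manifold such that $\pi_1(Y)$ is finite or $|H_1(Y)|$ is a power of an odd prime. If a knot $K\subset Y$ has no irreducible traceless representation, then
\begin{equation}\label{eq:simple}
\dim KHI(Y,K)=\dim I^\sharp(Y)=|H_1(Y)|.
\end{equation}
\end{thm}

A knot satisfying \eqref{eq:simple} is called \textbf{Floer simple}.

\begin{cor}\label{cor:null}
Suppose $Y$ is as in Theorem \ref{thm:main}. Then every nontrivial null-homologous knot in $Y$ has an irreducible traceless representation. If $Y$ is not an instanton L-space, then every knot in $Y$ has one.
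\end{cor}

In a lens space, the homology class determines the Floer homology of any knot without such a representation.

\begin{cor}\label{cor:lens}
Suppose $K$ is a knot in a lens space $Y$ with no irreducible traceless representation, and $K_0$ is the simple knot homologous to $K$. Then $KHI(Y,K)$ and $KHI(Y,K_0)$ are isomorphic as vector spaces with the absolute Alexander gradings of \cite{LY21}.
\end{cor}

Theorem \ref{thm:main} follows from a more general statement. Let $\F$ be the algebraic closure of $\F_2$. We call a character $\omega:H_1(Y)\to\F^\times$ \textbf{singular} if $\omega\ne1$ and $H^1(Y;\F_\omega)\neq0$. Every character with values in $\F^\times$ has odd order.

\begin{thm}\label{thm:general}
Suppose $K$ is a knot with exterior $M$ in a rational homology sphere $Y$, and one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ has no singular character, and $\dim H_1(M;\F_2)\le2$.
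\item[(b)] Every singular character of $Y$ has prime power order, the class $[K]\in H_1(Y)$ has odd order, and the Sylow 2-subgroup of $H_1(Y)$ is cyclic or has exponent at most $4$.
\end{enumerate}
If $K$ has no irreducible traceless representation, then $K$ is Floer simple.
\end{thm}

\begin{exmp}
Let $Y$ be $p/q$ surgery on a knot $J\subset S^3$, with $p>0$. A nontrivial character is singular exactly when its value on the meridian of $J$ is a root of $\Delta_J$ in $\F$. Hence (a) holds for every knot in $Y$ if $\Delta_J(t)$ and $t^p-1$ are coprime over $\F_2$. Condition (b) holds for every null-homologous knot in every rational homology sphere with $|H_1(Y)|\le14$.
\end{exmp}

\begin{rem}
These results fall short of a full answer to the question of Li and Ye. The method requires the twisted cohomology at each reducible to have complex dimension at most one; see Remark \ref{rem:limit}. They also do not address the conjecture that Floer simple knots in lens spaces are simple (\cite[Conjecture 1.5]{BGH08}, \cite[Remark 1.7]{LY21}), which is stated as open in \cite{GLL26}. By Theorem \ref{thm:main}, the instanton version of that conjecture would imply that the knot in Corollary \ref{cor:lens} is $K_0$.
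\end{rem}

\subsection{Organization and sketch of the proofs}

In Section \ref{sec:prelim} we recall how perturbed representations bound $\dim KHI$.

In Section \ref{sec:perturb} we treat reducibles whose twisted cohomology is one-dimensional. The stabilizer of such a reducible rotates the kernel of the Hessian. The reduced Chern--Simons function is therefore radial, and an isolated critical point is a strict maximum or minimum. Holonomy perturbations along null-homologous loops then make all of these points nondegenerate at once, without creating new critical points. The radial picture is familiar from the work of Frohman and Klassen \cite{FK91} and of Herald \cite{Her94,Her97} on arcs of irreducibles that bifurcate from reducibles. Here we choose the signs of the perturbation so that no bifurcation takes place.

In Section \ref{sec:cohomology} we bound the twisted cohomology. The main observation is that the adjoint character of a traceless reducible takes the value $-1$ on the meridian, so that in characteristic two it descends to $Y$. The cohomology of the knot exterior is thereby controlled by that of the ambient manifold. Reduction at an odd prime produces instead the binary dihedral representations studied by Klassen \cite{Kla91}.

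In Section \ref{sec:proofs} we prove the results stated above.

\subsection{Conventions}

Three-manifolds are connected and oriented. Homology has integer coefficients unless others are shown, and instanton homology has complex coefficients. Throughout, $Y$ is a rational homology sphere, $K\subset Y$ is a knot with exterior $M$ and meridian $\mu$, and
\[G=\pi_1(M),\qquad H=H_1(Y).\]
We identify $SU(2)$ with the unit quaternions and $U(1)$ with $\{e^{\qi\theta}\}$. For a field $k$ and a character $\psi:G\to k^\times$, the space $Z^1(G;k_\psi)$ consists of the functions $u:G\to k$ satisfying $u(gh)=u(g)+\psi(g)u(h)$.

\section{Representations and instanton knot homology}\label{sec:prelim}

\subsection{Reducible representations}

Every traceless representation is conjugate to an element of
\[\cR=\{\rho:G\to SU(2)\mid\rho(\mu)=\qi\}.\]
The reducible elements of $\cR$ are the characters $\chi:G\to U(1)$ with $\chi(\mu)=\qi$. We write $\cR^{\rm red}$ for this set. The class of $\mu$ has infinite order in $H_1(M)$, and the quotient by it is $H$. Hence $|\cR^{\rm red}|=|H|$, and each $\chi\in\cR^{\rm red}$ has finite order.

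\begin{defn}
The \textbf{nullity} of $\chi\in\cR^{\rm red}$ is
\[n(\chi)=\dim_\C H^1(G;\C_{\chi^2})=\dim_\C Z^1(G;\C_{\chi^2})-1.\]
\end{defn}

The adjoint representation of $\chi$ is $\R\oplus\C_{\chi^2}$. The Zariski tangent space $T_\chi\cR$ consists of the cocycles with these coefficients that vanish on $\mu$. Their real parts lie in $\operatorname{Hom}(H,\R)=0$. Since $\chi^2(\mu)=-1$, each class in $H^1(G;\C_{\chi^2})$ has a unique representative vanishing on $\mu$. Thus
\begin{equation}\label{eq:tangent}
T_\chi\cR\cong H^1(G;\C_{\chi^2}).
\end{equation}
Conjugation by $U(1)$ acts on this space with weight two.

\subsection{Holonomy perturbations}

Let $\gamma_1,\dots,\gamma_r$ be disjoint framed knots in the interior of $M$, with disjoint neighborhoods $N_j=S^1\times D^2$, meridians $m_j$, and longitudes $l_j$. Fix a radially symmetric bump 2-form $\eta$ of integral one on $D^2$. For $t\in\R^r$, consider the function of a connection $A$ given by
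\begin{equation}\label{eq:h}
h_t(A)=c\sum_{j=1}^r t_j\int_{D^2}\operatorname{Re}\operatorname{Hol}_{S^1\times\{x\}\subset N_j}(A)\,\eta(x).
\end{equation}

We use the following standard description of these perturbations \cite{BD95,Her94}. For a suitable universal constant $c\ne0$, the critical points of $CS+h_t$ correspond, up to gauge, to the flat connections on the complement of $\bigcup N_j$ whose holonomy $\rho$ satisfies
\begin{equation}\label{eq:perturbed}
\rho(m_j)=\exp\big(t_j\operatorname{Im}\rho(l_j)\big)\quad\text{for all }j.
\end{equation}
The kernel of the Hessian is the space of first-order deformations of $\rho$ that preserve \eqref{eq:perturbed}, modulo infinitesimal conjugation.

\begin{defn}
Let $\cR_t$ be the space of representations $\rho:\pi_1(M\setminus\bigcup\operatorname{int}N_j)\to SU(2)$ that satisfy \eqref{eq:perturbed} and $\rho(\mu)=\qi$. A point of $\cR_t$ is \textbf{rigid} if it has no nonzero first-order deformation preserving these equations. Note that $\cR_0=\cR$.
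\end{defn}

\subsection{Dimension bounds}

The following lemma is the perturbed form of the calculation in \cite[Section 7.6]{KM10}.

\begin{lem}\label{lem:upper}
If $\cR_t$ is finite and all of its points are rigid, then $\dim KHI(Y,K)\le|\cR_t|$.
\end{lem}

\begin{proof}
Let $F$ be a genus one surface with one boundary component, and let $a,b\subset F$ be curves meeting once. Form $\bar Y=M\cup(F\times S^1)$ by gluing the circle factor to $\mu$ and $\partial F$ to a longitude $\lambda$. Let $w$ be the line bundle dual to $a$. By \cite[Section 7.6]{KM10}, the group $KHI(Y,K)$ is the generalized $2$-eigenspace of the point class acting on $I_*(\bar Y)_w$. The point class has degree four in a $\Z_8$ grading, so its generalized $(-2)$-eigenspace has the same dimension. Therefore
\[2\dim KHI(Y,K)\le\dim I_*(\bar Y)_w.\]

On $F\times S^1$, a critical point of $CS+h_t$ is given by holonomies $A,B,J$ along $a,b,S^1$ that satisfy $AJ=JA$ and $BJ=-JB$. There is a conjugation, unique up to sign, after which
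\[J=\qi,\qquad B=\qj,\qquad A=e^{\qi\alpha},\qquad [A,B]=e^{2\qi\alpha}.\]
The critical points on $\bar Y$ are thus the pairs $(\rho,e^{\qi\alpha})$ with $\rho\in\cR_t$ and $\rho(\lambda)=e^{2\qi\alpha}$. Since $\rho(\lambda)$ commutes with $\qi$, there are exactly two pairs for each $\rho$.

The same normalization applies to first-order deformations. After a unique infinitesimal conjugation, $J$ and $B$ are fixed and $A$ moves in $U(1)$. The variation of $\alpha$ is then determined by that of $\rho$. So all $2|\cR_t|$ critical points are nondegenerate. After a further small perturbation, which leaves them unchanged and makes the trajectory spaces regular, they generate a complex computing $I_*(\bar Y)_w$.
\end{proof}

In the other direction, every knot in a rational homology sphere satisfies
\begin{equation}\label{eq:lower}
\dim KHI(Y,K)\ge\dim I^\sharp(Y)\ge|H|.
\end{equation}
The first inequality is due to Li and Ye \cite{LY22}, and the second to Scaduto \cite{Sca15}.

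\section{Reducibles of nullity one}\label{sec:perturb}

The goal of this section is the following criterion.

\begin{prop}\label{prop:criterion}
Suppose $\cR=\cR^{\rm red}$ and $n(\chi)\le1$ for every $\chi\in\cR^{\rm red}$. Then $K$ is Floer simple.
\end{prop}

\subsection{Choice of the loops}

Different reducibles may require perturbations of opposite signs. The next lemma allows us to choose these signs independently. Write $G'=[G,G]$.

\begin{lem}\label{lem:independent}
Let $\psi_1,\dots,\psi_r$ be unitary characters of $G$ with $\psi_a(\mu)=-1$, and with $\psi_a\neq\psi_b^{\pm1}$ for $a\ne b$. Let $u_a\in Z^1(G;\C_{\psi_a})$ represent nonzero classes. Then there are $x_1,\dots,x_r\in G'$ such that the matrix $\big(|u_a(x_j)|^2\big)_{a,j}$ is invertible.
\end{lem}

\begin{proof}
The restriction of $u_a$ to $G'$ is a homomorphism, and
\[u_a(gxg^{-1})=\psi_a(g)u_a(x)\quad\text{for }g\in G,\ x\in G'.\]
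This restriction is nonzero. Otherwise $u_a(g\mu)=u_a(\mu g)$ for all $g$, which gives $2u_a(g)=(1-\psi_a(g))u_a(\mu)$ and makes $u_a$ a coboundary.

It suffices to show that the functions $|u_a|^2$ on $G'$ are linearly independent over $\R$. Suppose $\sum c_a|u_a|^2=0$. Polarization gives
\[\sum_a c_a\operatorname{Re}\big(u_a(y)\overline{u_a(x)}\big)=0\quad\text{for }x,y\in G'.\]
Taking $y=gxg^{-1}$, we obtain
\[\sum_a c_a|u_a(x)|^2\big(\psi_a(g)+\psi_a(g)^{-1}\big)=0\quad\text{for all }g\in G.\]
Distinct characters are linearly independent, so $c_a|u_a(x)|^2=0$ for all $a$ and $x$. Hence every $c_a$ vanishes.
\end{proof}

\subsection{The local model}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
By Lemma \ref{lem:upper} and \eqref{eq:lower}, it is enough to find a perturbation for which $\cR_t$ consists of $|H|$ rigid points.

\medskip
\textbf{Step 1. Loops and symmetries.}
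Call $\chi,\chi'\in\cR^{\rm red}$ equivalent if $(\chi')^2=\chi^{\pm2}$. Equivalent characters have the same nullity. Let $\chi_1,\dots,\chi_r$ represent the equivalence classes of nullity one, and let $u_a$ represent a generator of $H^1(G;\C_{\chi_a^2})$. Choose $x_1,\dots,x_r$ by Lemma \ref{lem:independent}, and let $\gamma_1,\dots,\gamma_r$ be disjoint framed knots freely homotopic to them.

Every character of $G$ is trivial on all $l_j$ and $m_j$. This has two consequences. First, $\cR^{\rm red}\subset\cR_t$ for every $t$. Second, each $\sigma\in\operatorname{Hom}(G,\{\pm1\})$ defines an automorphism of the equations for $\cR_t$: multiply by $\sigma$, and then conjugate by $\qj$ if $\sigma(\mu)=-1$. If $\chi'$ is equivalent to $\chi$, then the automorphism given by $\sigma=\chi'\chi^{-1}$ or $\sigma=(\chi'\chi)^{-1}$ carries $\chi$ to $\chi'$. So among the points of nullity one, we need only study $\chi_1,\dots,\chi_r$.

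\medskip
\textbf{Step 2. Reduction to a radial function.}
To retain the circle symmetry, we study $\cR_t$ on the orbifold $(Y,K)$ with cone angle $\pi$, rather than on $\bar Y$. Consider $CS+h_t$ on the space of singular connections with traceless limiting holonomy around $K$, as in \cite[Section 3]{KM11}. Its critical set is $\cR_t/U(1)$.

Let $\theta_a$ be the flat connection with holonomy $\chi_a$. It has stabilizer $U(1)$, and it is a critical point for every $t$. It is nondegenerate exactly when $\chi_a$ is a rigid point of $\cR_t$. For $t=0$, the kernel of the Hessian is $\C u_a$ by \eqref{eq:tangent}.

The Hessian on the Coulomb slice at $\theta_a$ is self-adjoint and Fredholm. We can therefore solve the component of the critical point equation orthogonal to $\C u_a$ by the implicit function theorem. This gives a smooth $U(1)$-equivariant family of connections $A(z,t)$, defined for small $z\in\C$ and $t\in\R^r$, with
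\[A(0,t)=\theta_a,\qquad A(z,0)=\theta_a+zu_a+O(|z|^2).\]
Here $u_a$ is identified with its harmonic representative. Put
\[f_a(z,t)=(CS+h_t)(A(z,t)).\]
The critical points of $CS+h_t$ near $\theta_a$ in the slice correspond to those of $f_a(\cdot,t)$, and this correspondence respects nondegeneracy. The function $f_a$ is invariant under rotations of $z$. By Whitney's theorem on even functions \cite{Whi43},
\[f_a(z,t)=\phi_a(|z|^2,t)\]
for a smooth function $\phi_a(s,t)$.

Since $\cR=\cR^{\rm red}$ is finite, the critical point $z=0$ of $f_a(\cdot,0)$ is isolated. Thus $\partial_s\phi_a(s,0)\ne0$ for all small $s>0$. There is consequently a sign $\varepsilon_a\in\{\pm1\}$ such that
\begin{equation}\label{eq:sign}
\varepsilon_a\,\partial_s\phi_a(s,0)\ge0\quad\text{for all small }s\ge0.
\end{equation}

\medskip
\textbf{Step 3. The first variation.}
The gradient of $CS$ at $A(z,0)$ in the slice lies in $\C u_a$, whereas $\partial_{t_j}A(z,0)$ is orthogonal to $\C u_a$. Hence $\partial_{t_j}f_a(z,0)$ is the coefficient of $t_j$ in \eqref{eq:h}, evaluated at $A(z,0)$.

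The holonomy of $\theta_a$ along a parallel copy of $\gamma_j$ is $1$. The holonomy of $A(z,0)$ is therefore $\exp X$, where $|X|=|z|\,|u_a(x_j)|+O(|z|^2)$. Since $\operatorname{Re}\exp X=\cos|X|$, we obtain
\begin{equation}\label{eq:variation}
\partial_{t_j}\partial_s\phi_a(0,0)=-\frac c2\,|u_a(x_j)|^2.
\end{equation}

\medskip
\textbf{Step 4. Choice of the perturbation.}
By the choice of the $x_j$, there is a vector $v\in\R^r$ with
\[-\frac c2\sum_j v_j|u_a(x_j)|^2=\varepsilon_a\quad\text{for all }a.\]
By \eqref{eq:variation} and continuity, there is $\delta>0$ such that
\[\varepsilon_a\,\partial_\tau\partial_s\phi_a(s,\tau v)>0\quad\text{for }0\le s,\tau\le\delta.\]
We may assume that \eqref{eq:sign} holds for $0\le s\le\delta$. Integrating in $\tau$ gives
\[\varepsilon_a\,\partial_s\phi_a(s,\tau v)>0\quad\text{for }0\le s\le\delta,\ 0<\tau\le\delta.\]
So $z=0$ is the only critical point of $f_a(\cdot,\tau v)$ with $|z|^2\le\delta$, and it is nondegenerate.

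By Step 1, each reducible of nullity one now has a neighborhood, independent of $\tau$, in which it is the only point of $\cR_{\tau v}$ and is rigid, for all small $\tau>0$. The implicit function theorem gives the same conclusion at the reducibles of nullity zero. The spaces $\cR_{\tau v}$ are cut out of a fixed compact space by equations that depend continuously on $\tau$. For small $\tau$ they are therefore contained in the union of these neighborhoods. Hence $\cR_{\tau v}=\cR^{\rm red}$, and all of its points are rigid.
\end{proof}

\begin{rem}\label{rem:limit}
Step 2 is where nullity one is needed. On $\C^2$, the $U(1)$-invariant function $|z_1|^4-4|z_1|^2|z_2|^2+|z_2|^4$ has an isolated critical point at the origin. It is negative on a thickened torus in $S^3$, so its local homology has rank three. No small perturbation turns it into a single nondegenerate critical point.
\end{rem}

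\section{Bounds on the nullity}\label{sec:cohomology}

\subsection{Reduction modulo a prime}

Let $\psi$ be a complex character of $G$ of finite order $N$, and let $\ell$ be a prime. Choose a ring homomorphism $\Z[e^{2\pi i/N}]\to\overline{\F}_\ell$, and let $\bar\psi$ be its composite with $\psi$. We call $\bar\psi$ a \textbf{reduction of $\psi$ modulo $\ell$}. The ring homomorphism sends roots of unity of $\ell$-power order to $1$. It is injective on roots of unity of order prime to $\ell$.

\begin{lem}\label{lem:reduction}
Suppose $\chi\in\cR^{\rm red}$, and $\bar\psi$ is a reduction of $\psi=\chi^2$ modulo $\ell$. Then
\[n(\chi)+1\le\dim Z^1\big(G;(\overline{\F}_\ell)_{\bar\psi}\big).\]
\end{lem}

\begin{proof}
The space $Z^1(G;\C_\psi)$ is the kernel of the Fox matrix of a finite presentation of $G$, evaluated at $\psi$. The entries of this matrix lie in $\Z[e^{2\pi i/N}]$, and reduction cannot increase its rank.
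\end{proof}

When $\ell=2$, we have $\bar\psi(\mu)=-1=1$. So $\bar\psi$ is a character of $H$, although $\psi$ is not.

\begin{lem}\label{lem:two}
Suppose $\chi\in\cR^{\rm red}$, and $\omega:H\to\F^\times$ is a reduction of $\chi^2$ modulo $2$.
\begin{enumerate}
\item If $\omega=1$, then $n(\chi)\le\dim H_1(M;\F_2)-1$.
\item If $\omega\neq1$ and $\omega$ is not singular, then $n(\chi)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\omega=1$, then $Z^1(G;\F_\omega)=\operatorname{Hom}(G,\F)$, and Lemma \ref{lem:reduction} gives the first statement.

In general, a cocycle $u\in Z^1(G;\F_\omega)$ restricts to a homomorphism on $\ker\omega$, and $u(g\mu g^{-1})=\omega(g)u(\mu)$. If $u(\mu)=0$, then $u$ vanishes on the normal closure of $\mu$ and descends to $\pi_1(Y)$. Therefore
\[\dim Z^1(G;\F_\omega)\le1+\dim Z^1(\pi_1(Y);\F_\omega).\]
When $\omega$ is neither trivial nor singular, the last space consists of coboundaries and has dimension one. Lemma \ref{lem:reduction} gives the second statement.
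\end{proof}

\subsection{Representations with finite image}

\begin{lem}\label{lem:dihedral}
Suppose $\chi=\kappa\xi\in\cR^{\rm red}$, where $\kappa^4=1$ and the order of $\xi$ is a power of an odd prime $\ell$. We allow $\xi=1$. If $n(\chi)\ge1$, then $K$ has an irreducible traceless representation.
\end{lem}

\begin{proof}
Since $\chi(\mu)=\qi$ and $\xi$ has odd order, we have $\kappa(\mu)=\qi$. The character $\chi^2$ reduces modulo $\ell$ to $\epsilon=\kappa^2:G\to\{\pm1\}$, which is defined over $\F_\ell$. By Lemma \ref{lem:reduction}, the space $Z^1(G;(\F_\ell)_\epsilon)$ has dimension at least two. It therefore contains a cocycle $u\ne0$ with $u(\mu)=0$. Define
\[\rho(g)=e^{2\pi\qj u(g)/\ell}\,\kappa(g).\]
Conjugation by $\kappa(g)$ sends $\qj$ to $\epsilon(g)\qj$, so $\rho$ is a homomorphism, and $\rho(\mu)=\qi$. If $u(g)\ne0$, then $\rho(g)$ does not commute with $\qi$, because $\ell$ is odd. Hence $\rho$ is irreducible.
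\end{proof}

If $[K]\in H$ has order $d$, then intersection with a rational Seifert surface defines a homomorphism
\begin{equation}\label{eq:nu}
\nu:G\to\Z\quad\text{with}\quad\nu(\mu)=d.
\end{equation}

\begin{lem}\label{lem:quaternion}
Suppose $[K]$ has odd order, and the Sylow 2-subgroup of $H$ is cyclic of order at least $4$. Then $K$ has an irreducible traceless representation.
\end{lem}

\begin{proof}
Let $x\in H^1(M;\F_2)$ be the reduction of $\nu$. It has an integral lift, so $x^2=0$.

Choose a surjection $H\to\Z_4$. The image of $H_1(\partial M)$ in $H$ is generated by $[K]$, so it maps to zero in $\Z_4$. Since $\partial M$ is connected, the surjection defines a class in $H^1(M,\partial M;\Z_4)$. Its reduction $y\in H^1(M,\partial M;\F_2)$ is nonzero and satisfies $y^2=0$. The group $H^1(M,\partial M;\F_2)$ embeds in $\operatorname{Hom}(H,\F_2)\cong\F_2$, so it is generated by $y$. As $(xy)y=0$, Lefschetz duality shows that $xy=0$ in $H^2(M;\F_2)$.

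The homomorphism $(x,y):G\to\Z_2^2$ is surjective and sends $\mu$ to $(1,0)$. The obstruction to lifting it to the quaternion group $Q_8$ is $x^2+xy+y^2\in H^2(M;\F_2)$, which vanishes. Any lift maps onto $Q_8\subset SU(2)$, so it is irreducible. It sends $\mu$ to a noncentral element of $Q_8$, which has trace zero.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By hypothesis, $\cR=\cR^{\rm red}$. By Proposition \ref{prop:criterion}, it suffices to prove that $n(\chi)\le1$ for every $\chi\in\cR^{\rm red}$. In case (a), this is Lemma \ref{lem:two}.

In case (b), Lemma \ref{lem:quaternion} allows us to assume that the Sylow 2-subgroup of $H$ has exponent at most $4$. Let $d$ and $\nu$ be as in \eqref{eq:nu}. Since $d$ is odd, the character $\chi_0=\qi^{\,d\nu}$ lies in $\cR^{\rm red}$. For any $\chi\in\cR^{\rm red}$, the quotient $\chi\chi_0^{-1}$ is a character of $H$. Splitting it into its 2-primary and odd parts, we can write
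\[\chi=\kappa\xi,\qquad\kappa^4=1,\qquad\xi\text{ of odd order}.\]

If the order of $\xi$ is $1$ or a prime power, then $n(\chi)=0$ by Lemma \ref{lem:dihedral}. Otherwise, a reduction $\omega$ of $\chi^2$ modulo $2$ has the same order as $\xi$. So $\omega$ is neither trivial nor singular, and $n(\chi)\le1$ by Lemma \ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $|H|$ is a power of an odd prime, then condition (b) of Theorem \ref{thm:general} holds.

Suppose instead that $\pi=\pi_1(Y)$ is finite. Then $\pi$ acts freely on a homotopy 3-sphere, so its Sylow 2-subgroup $S$ is cyclic or generalized quaternion \cite[Section VI.9]{Bro82}. In particular, $S$ is generated by two elements. The Sylow 2-subgroup of $H$ is an abelian quotient of $S$, so it is cyclic or isomorphic to $\Z_2^2$. There are two cases.

\medskip
\textbf{Case 1. $Y$ has a singular character.}
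Let $\omega$ be any singular character. A cocycle representing a nonzero class in $H^1(\pi;\F_\omega)$ gives an affine action of $\pi$ on $\F$, with linear part $\omega$ and no fixed point. Let $V$ be the group of translations in the image. If $V$ were trivial, the image would be generated by one affine map with nontrivial linear part, and would have a fixed point. So $V\neq0$.

The group $V$ is the Sylow 2-subgroup of the image. It is thus an elementary abelian quotient of $S$, and $|V|\le4$. It is also a vector space over the field generated by the values of $\omega$. It follows that $\omega$ has order $3$ and that the image is $A_4$.

If $|H|$ were even, then $\pi$ would surject onto $A_4\times\Z_2$, because $A_4$ has no quotient of order two. Then $S$ would surject onto $\Z_2^3$, which is impossible. Hence $|H|$ is odd, and condition (b) holds.

\medskip
\textbf{Case 2. $Y$ has no singular character.}
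If $\dim H_1(M;\F_2)\le2$, then condition (a) holds. Otherwise, since $H_1(M)/\langle\mu\rangle=H$, the Sylow 2-subgroup of $H$ is $\Z_2^2$, and some class in $H^1(M;\F_2)$ is nonzero on $\mu$. A surface dual to this class shows that $[K]=0$ in $H_1(Y;\F_2)$. Therefore $[K]$ has odd order, and condition (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:null}]
A knot with no irreducible traceless representation satisfies \eqref{eq:simple} by Theorem \ref{thm:main}. So $Y$ is an instanton L-space. If the knot is null-homologous, then it is the unknot by Theorem \ref{thm:LY}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lens}]
The knot $K$ is Floer simple by Theorem \ref{thm:main}, and $K_0$ is Floer simple by \cite{LY22}. We use the following results from \cite[Section 6.1]{LY21}.

The first homology groups of the two exteriors can be identified so that both meridians correspond to one element $m$. Both Floer groups are graded by this group, allowing a half-integral shift, and each splits into summands indexed by $s\in H$. The graded Euler characteristic of the summand indexed by $s$ is supported on one coset of $\langle m\rangle$, and its coefficients sum to $1$. By \cite[Corollary 6.6]{LY21}, the two Euler characteristics indexed by $s$ differ by $(m-1)^2f_s(m)h_s$, where $f_s$ is a Laurent polynomial and $h_s$ is a monomial.

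Since both groups have dimension $|H|$, every summand is one-dimensional. The two Euler characteristics indexed by $s$ are therefore monomials $m^ah$ and $m^bh$. The polynomial $m^a-m^b$ is divisible by $(m-1)^2$ only when $a=b$. Hence the corresponding summands lie in the same grading.
\end{proof}

\end{document}
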